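\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\fr}[1]{\langle #1\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Optimal frequency hopping sequences exist for almost all lengths in a polynomial range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Lempel-Greenberger and Peng-Fan bounds are the standard measures of optimality for frequency hopping sequences (FHSs) and FHS sets. When the correlation is large, they have been shown to be attained only for parameters of special arithmetic forms. We prove that they are attained for almost all parameters in a range where the correlation grows as a power of the length. Fix $M\geq1$ and $\varepsilon>0$, let $l$ be large, and let $l<n\leq l^{1.19}$. The least possible maximum Hamming correlation of $M$ FHSs of length $n$ over $l$ frequencies is exactly $\lfloor n/l-1/M\rfloor+1$ whenever the fractional part of $n/l-1/M$ is at most $1-\varepsilon$, and it exceeds this value by at most one otherwise. The optimal sequences obtained also meet the bound on partial Hamming correlation, for all window lengths at once, up to an additive logarithmic term. The proof corrects an algebraic array by means of matchings in hypergraphs of bounded rank.
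\end{abstract}

\begin{IEEEkeywords}
Frequency hopping sequences, Lempel-Greenberger bound, Peng-Fan bound, partial Hamming correlation, Sidon sets, hypergraph matchings.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{I}{n} a frequency hopping multiple-access system, each transmitter changes its carrier according to a frequency hopping sequence (FHS). Interference occurs when two signals, or a signal and its delayed copy, occupy the same frequency, and the worst case is measured by the maximum Hamming correlation. In 1974, Lempel and Greenberger \cite{LG} gave a lower bound on this quantity for a single FHS of length $n$ over $l$ frequencies. For $n>l$ their bound equals $\lfloor n/l\rfloor$ \cite{FMM}. In 2004, Peng and Fan \cite{PF} gave the corresponding bound for sets of $M$ sequences. An FHS or FHS set attaining its bound is called optimal, and the basic problem of the subject is to decide for which parameters optimal ones exist.

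Fuji-Hara et al.\ \cite{FMM} and Ge et al.\ \cite{GMY} translated this problem into one on partition-type cyclic difference packings. Many optimal families have been obtained from finite fields, cyclotomy, cyclic codes and product constructions; see \cite{CC,DFFJM,CLLL,NX} and their references. For very small correlation there are results valid for all or most alphabet sizes, such as those for $n=2l$ and $n=2l+1$ in \cite{BJ} and for $n=3l$ in \cite{CLY}. To our knowledge, all known optimal families with unbounded correlation require $n$ or $l$ to have a special arithmetic form.

Eun et al.\ \cite{EJHS}, Zhou et al.\ \cite{ZTNP} and Cai et al.\ \cite{CZYT} extended the bounds to correlation windows shorter than the period. Bao and Ji \cite{BJ}, whose paper is our starting point, characterized the sequences that meet these bounds for every window and constructed new families of them; see also \cite{CFW}. Such sequences are in particular optimal for the full period, and the same arithmetic restrictions appear there.

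In this paper, we remove the arithmetic restrictions for the full period. For fixed $M$, we show that the Lempel-Greenberger bound ($M=1$) and the Peng-Fan bound are attained for all but a vanishing proportion of the lengths $n\leq l^{1.19}$, as $l\to\infty$. For example, if $l$ is large, there is an optimal FHS for every $n$ with $l<n\leq l^{1.19}$ whose residue modulo $l$ is at most $0.99\,l$. Our sequences are also within an additive logarithmic term of the partial correlation bound for every window. The precise statement is Theorem \ref{main}, and Table \ref{tab} compares it with some earlier results.

\begin{table}[!t]
\caption{Some known optimal FHSs and FHS sets, and the new ones}\label{tab}
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Length & Alphabet size & Correlation & Sequences & Constraints & Source\\ \hline
$q^m-1$ & $q^j$ & $q^{m-j}-1$ & $1$ & $q$ prime, $1\leq j<m$ & \cite{LG}\\ \hline
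$q^2-1$ & $q$ & $q-1$ & $1$ & $q$ a prime power & \cite{EJHS}\\ \hline
$ev$ & $v$ & $e$ & $(p_1-1)/e$ & $e\mid p-1$ for all primes $p\mid v$, the least being $p_1$ & \cite{CZYT}\\ \hline
$p(p^m-1)$ & $p^m$ & $p$ & $p^{m-1}$ & $p$ prime, $m\geq2$ & \cite{BJ}\\ \hline
$2l$, $2l+1$ & $l$ & $2$ & $1$ & $l\geq2$ & \cite{BJ}\\ \hline
$n$ & $l$ & $\lfloor n/l-1/M\rfloor+1$ & $M$ & $l$ large, $l<n\leq l^{1.19}$, $\fr{n/l-1/M}\leq1-\varepsilon$ & Theorem \ref{main}\\ \hline
\end{tabular}

\vspace{1mm}
$\fr{z}$ is the fractional part of $z$; $M$ and $\varepsilon>0$ are fixed.
\end{table}

Hypergraph matching theorems give nearly optimal cyclic packings when the block size is fixed, as in the recent work of Chee \cite{Chee} on optical orthogonal codes. Here each frequency is used about $Mn/l$ times, which may be a power of $n$, so those theorems cannot be applied to the blocks themselves. Algebraic constructions allow large blocks, but cutting an algebraic sequence down to an arbitrary length perturbs its correlations, and an error of one hit destroys optimality. We combine the two methods. Ruzsa's Sidon set \cite{Ruzsa} reduces the problem to constraints on pairs of rows of an array. Affine planes fill most of the array and satisfy these constraints up to a bounded error. For two suitable sets of rows, this error depends on only boundedly much information about each row. This allows us to complete the array using Kahn's matching theorem \cite{Kahn} in hypergraphs of bounded rank.

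The paper is arranged as follows. Section II recalls the lower bounds and two tools. Section III describes FHS sets by arrays. Section IV constructs the arrays, and Section V derives the existence theorems. Section VI discusses what remains open.

\section{Lower bounds and preliminary results}

For sequences $X,Y$ of length $n$ and $1\leq L\leq n$, the \emph{partial Hamming correlation} is
\[
H_{X,Y}(\tau;j|L)=|\{t:\ j\leq t<j+L,\ X(t)=Y(t+\tau)\}|,
\]
with indices taken modulo $n$. For a set $S$ of FHSs, $H(S;L)$ is the maximum of this quantity over $X,Y\in S$ and $j,\tau\in\Z_n$, excluding $\tau=0$ when $X=Y$. Thus $H(S;n)$ is the maximum periodic Hamming correlation. We write $\lambda(n,M;l)$ for the least value of $H(S;n)$ over all sets of $M$ FHSs of length $n$ over an alphabet of size $l$. We write $\fr z$ for the fractional part of $z$.

\begin{lemma}[\cite{LG,PF,CZYT}]\label{lower}
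Let $S$ be a set of $M\geq1$ FHSs of length $n$ over $l<n$ frequencies. Then
\begin{equation}\label{PF}
H(S;n)\geq\left\lceil\frac{(nM-l)n}{(nM-1)l}\right\rceil\geq\left\lfloor\frac nl-\frac1M\right\rfloor+1,
\end{equation}
and $H(S;L)\geq\lceil LH(S;n)/n\rceil$ for $1\leq L\leq n$.
\end{lemma}

\begin{IEEEproof}
By the Cauchy-Schwarz inequality, the $M(nM-1)$ nontrivial periodic correlations have sum at least $(nM)^2/l-nM$. This gives the first inequality. The fraction in (\ref{PF}) equals $(n/l-1/M)\,nM/(nM-1)$, which exceeds $n/l-1/M$. The last assertion follows by averaging over $j$.
\end{IEEEproof}

The middle term of (\ref{PF}) is the Peng-Fan bound; the two bounds of \cite{PF} coincide \cite{CLLL}. For $M=1$ the last term is the Lempel-Greenberger bound.

A \emph{fractional matching} of a hypergraph assigns nonnegative weights to the edges so that the edges through any vertex have total weight at most $1$. The \emph{codegree} of two distinct vertices is the total weight of the edges containing both.

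\begin{lemma}[Kahn {\cite[Theorem 1.2]{Kahn}}]\label{kahn}
For every $r$ and $\zeta>0$ there is $\alpha>0$ with the following property. If a hypergraph with edges of size at most $r$ has a fractional matching of total weight $w$ in which all codegrees are less than $\alpha$, then it has a matching with at least $(1-\zeta)w$ edges.
\end{lemma}

\begin{lemma}[Baker, Harman and Pintz \cite{BHP}]\label{primes}
For all large $x$, the interval $[x-x^{0.525},x]$ contains a prime.
\end{lemma}

\section{A combinatorial description by arrays}

Let $p>M$ be a prime with $N:=p(p-1)\geq n$. Put $N^*=2N-n$, and let $g$ be a primitive root modulo $p$.

Our array has columns $y\in\{0,\ldots,p-1\}$ and rows $x=(\mu,i)$, where $1\leq\mu\leq M$ and $i\in\Z_{p-1}$. We say that this row \emph{belongs to sequence $\mu$}. Define the integer $P(x)\in[0,N)$ by
\[
P(x)\equiv i\pmod{p-1},\qquad P(x)\equiv\mu g^i\pmod p.
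\]
These integers are distinct. For $\mu=1$ they form the Sidon set of \cite{Ruzsa}. For $x\neq x'$, let $\delta(x,x')$ be the least positive residue of $P(x')-P(x)$ modulo $N$. Distinct rows are \emph{twins} if $P(x)\equiv P(x')\pmod p$. Each row has $M-1$ twins, all belonging to other sequences.

We place row $x$ at the point $a(x)=P(x)/N$ of the circle $\mathbb R/\Z$, and column $y$ at the point $y/p$. The \emph{arc from $x$ to $x'$} is the positively oriented arc $(a(x),a(x')]$. Its length is $\delta(x,x')/N$. Two rows \emph{agree} in a column if they have the same letter there.

\begin{lemma}\label{equi}
For each $\mu$, an arc of length $\sigma$ contains $\sigma(p-1)+O(\sqrt p\log p)$ rows of sequence $\mu$.
\end{lemma}

\begin{IEEEproof}
For $0<m<N$, the sum of $\exp(2\pi\mathrm{i}\,m\,a(x))$ over these rows is a Gauss sum over $\F_p^*$ in which at least one of the two characters is nontrivial. Its modulus is therefore at most $\sqrt p$. Now apply the Erd\H{o}s-Tur\'an inequality \cite{KN}.
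\end{IEEEproof}

\begin{theorem}\label{array}
Let $B\geq0$, and let $\Phi:\{1,\ldots,N^*-1\}\to\Z_{\geq0}$ satisfy $\Phi(\delta)+\Phi(N^*-\delta)\leq k$ for all $\delta$. Suppose that the array is filled with at most $l$ letters so that
\begin{enumerate}
\item[(i)] no letter occurs in two columns, and twins never agree;
\item[(ii)] distinct rows $x,x'$ agree in at most $\Phi(\delta(x,x'))$ columns of the arc from $x$ to $x'$;
\item[(iii)] distinct rows agree in at most $k\sigma+B$ columns of any arc of length $\sigma$.
\end{enumerate}
If $k<n$, there is a set $S$ of $M$ FHSs of length $n$ over $l$ frequencies with $H(S;n)\leq k$ and $H(S;L)\leq kL/n+3B$ for all $L$.
\end{theorem}

\begin{IEEEproof}
For a row $x$ of sequence $\mu$, write the entry $(x,y)$ at time $N\fr{a(x)-y/p}$ of a sequence $X_\mu$. This time is the residue of $P(x)-(p-1)y$ modulo $N$, so each time in $[0,N)$ is filled exactly once. Keep only the times in $[0,n)$.

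By (i), equal letters come from the same column. Since $P$ is injective, distinct sequences never have the same letter at the same time. Now fix $\mu,\mu'$ and $0<\tau<n$, and suppose that $X_{\mu'}(t)=X_\mu(t+\tau)$ with $0\leq t<n-\tau$. These letters come from rows $x'=(\mu',i')$ and $x=(\mu,i)$ in some column $y$, and $\delta:=\delta(x,x')=N-\tau$. Hence
\[
i'-i\equiv\delta\pmod{p-1},\qquad g^i(\mu'g^\delta-\mu)\equiv\delta\pmod p.
\]
The rows are not twins, so $\delta\not\equiv0\pmod p$. The congruences therefore determine $x$ and $x'$ from $\mu,\mu',\tau$. Moreover, $N\fr{a(x')-y/p}=t<\delta$, so $y$ lies in the arc from $x$ to $x'$. By (ii), there are at most $\Phi(N-\tau)$ such $t$.

The coincidences with $n-\tau\leq t<n$ have the same form, with $\mu,\mu'$ exchanged and $\tau$ replaced by $n-\tau$. Thus every nontrivial periodic correlation is at most $\Phi(N-\tau)+\Phi(N-n+\tau)\leq k$. In particular, the sequences are distinct.

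Finally, a window of length $L$ splits into at most three intervals on which neither $t$ nor $t+\tau$ wraps around. On such an interval, of length $L'$, all coincidences come from one pair of rows and from columns in an arc of length $L'/N$. Summing (iii) over the intervals gives the second bound.
\end{IEEEproof}

We shall fill parts of the array with the lines of affine planes. Let $\pi$ be a prime, $U$ a set of at most $\pi^2$ rows, and $Z$ a set of columns, numbered $0,1,\ldots$ in increasing order. Give the rows of $U$ distinct polynomials of degree at most one over $\F_\pi$. In column number $m$, enter their values at $m$, using a new copy of $\F_\pi$ for each column. We call this an \emph{affine filling of order $\pi$}.

\begin{lemma}\label{affine}
An affine filling uses at most $\pi|Z|$ letters. Two of its rows agree at most $z/\pi+2$ times in an arc containing $z$ columns of $Z$. If $|Z|\leq\pi$, they agree at most once in all.
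\end{lemma}

\begin{IEEEproof}
The numbers of the columns in which two rows agree lie in one residue class modulo $\pi$. An arc meets $Z$ in at most two runs of consecutive numbers.
\end{IEEEproof}

\section{A construction for large correlation}

Fix $M\geq1$ and $0<\varepsilon<1/M$. In this section $k$ is large, $k\leq n^{0.16}$, and $\kappa=k+1/M-\varepsilon$. We shall satisfy the conditions of Theorem \ref{array} with at most $n/\kappa$ letters.

The rows will be divided into cells, and the columns into three kinds. The \emph{main} columns supply all but a bounded number of the agreements between rows of different cells. The \emph{correcting} columns supply the rest, in the arcs where there is room for them. The \emph{filler} columns produce agreements only inside cells.

\subsection{Parameters}

Choose $0<\eta\leq\varepsilon/10$ with $1/\eta$ an integer, and put
\[
u=\frac{30}{\eta},\quad t=\frac{40Mu}{\eta},\quad C=40t,\quad G=\frac{4Cu}{\eta},\quad K=MG=4t^2,\quad \sigma_0=\frac5C,\quad \gamma=\frac{\eta^2}{2MC^2}.
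\]
Let $v\geq2u$ be an integer that is large in terms of these constants, as required in Lemma \ref{teams}. Put
\[
J=uv^{2(K-1)},\qquad W=2J(C-\eta).
\]
Both are integers, and all these numbers depend only on $M$ and $\varepsilon$. The notation $o(\cdot)$ refers to $k\to\infty$, uniformly in $n\geq k^{6.25}$. Implied constants depend only on $M$ and $\varepsilon$.

Let $p$ be the least prime with $p(p-1)\geq n$, and let $q$ be the largest prime not exceeding $p/(\kappa+3\eta)$. Then $p\geq k^{3.125}$, and $q$ is at least a constant times $k^{2.125}$. As $2.125\cdot0.475>1$, Lemma \ref{primes} gives
\begin{equation}\label{sizes}
n=(1-o(1/k))p^2,\qquad N^*=(1+o(1/k))N,\qquad p/q=\kappa+3\eta+o(1),\qquad k^2=o(q).
\end{equation}
Choose a prime $\nu$ such that $h:=G\nu=(1+\eta+o(1))k$. Choose an even integer $T=(\gamma/(5K^2)+o(1))\nu$, and primes
\[
q_1=(1+o(1))\frac{q}{2J\nu},\qquad q_2=(1+o(1))\frac{q}{Mh},\qquad q_3=(1+o(1))\frac{Cq}{\eta k}.
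\]
These three primes have order of magnitude $q/k$. By (\ref{sizes}), their squares exceed any fixed multiple of $q$ when $k$ is large.

\subsection{The rows and the columns}

A \emph{cell} $s$ consists of the rows of one sequence lying in an interval $[a_s,a_s+1/h)$, where $a_s$ is a multiple of $1/h$. There are $Mh$ cells. By Lemma \ref{equi}, each has $(1+o(1))p/h\leq q$ rows. For two cells put
\[
\sigma(s,s')=\fr{a_{s'}-a_s},\qquad c(s,s')=\lfloor T\min\{\sigma(s,s'),1-\sigma(s,s')\}\rfloor.
\]

Divide the cells into $K$ \emph{groups} of $\nu$ cells. For $0\leq i<G$, group $Mi+\mu-1$ consists of the cells of sequence $\mu$ within $[i/G,(i+1)/G)$. Number the cells of each group by $\Z_\nu$. For $f,d\in\Z_\nu$, the cells numbered $f+jd$ in group $j$, for $0\leq j<K$, form a \emph{line} of \emph{direction} $d$. Each cell lies on one line of each direction. Two cells lie on exactly one common line if they are in different groups, and on none otherwise.

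A line is \emph{good} if the following two conditions hold, and \emph{bad} otherwise:
\begin{itemize}
\item for distinct cells $s,s'$ of the line, $\sigma(s,s')$ is more than $2/h$ away from every multiple of $1/T$;
\item the numbers $c(s,s')$ of its $\binom K2$ pairs of cells are distinct.
\end{itemize}

\begin{lemma}\label{lines}
The cells can be numbered so that at most $\gamma\nu^2$ lines are bad.
\end{lemma}

\begin{IEEEproof}
Number each group at random. The cells of a given line are then independent and uniform in their groups. Given $s$, at most $5T$ of the $\nu$ choices of $s'$ violate the first condition, and $O(h/T)=O(1)$ choices give a prescribed value of $c(s,s')$. So the line is bad with probability at most $5\binom K2T/\nu+o(1)<\gamma$.
\end{IEEEproof}

Fix such a numbering. Put $R=k-C$ and $D=\nu W$. For $0\leq i<D$, \emph{stretch} $i$ consists of the columns in $[i/D,(i+1)/D)$. Its first $q_1$ columns form a \emph{correcting block}, said to be \emph{located} at $i/D$. Its next $\lfloor(i+1)Rq/D\rfloor-\lfloor iRq/D\rfloor$ columns are \emph{main} columns, and the rest are \emph{filler} columns. There are $Rq$ main columns and $Dq_1=(C-\eta+o(1))q$ correcting columns. The number of filler columns is therefore
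\begin{equation}\label{filler}
Y=(1/M-\varepsilon+4\eta+o(1))q.
\end{equation}
Each stretch has $Y/D+O(1)>0$ filler columns, so the definition makes sense, and it has $O(q/k)$ columns that are not main. Number the main columns $0,\ldots,Rq-1$ in increasing order. If column $y$ has number $m$, then $m=Rqy/p+O(q/k)$, and hence
\begin{equation}\label{linear}
m/q=Ry/p+o(1).
\end{equation}
The \emph{blocks of a line} of direction $d$ are the correcting blocks of the stretches $i\equiv d\pmod\nu$. There are $W$ of them, with equally spaced locations.

Choose $b(x)\in\F_q$ for every row $x$ so that $b$ is injective on each cell. Distinct elements $\theta_s\in\F_q$ will be chosen for the cells in Lemma \ref{spread}. We fill the main columns by the rule
\begin{equation}\label{mainfill}
\text{a row $x\in s$ has the entry }\ \theta_sm+b(x)\ \text{ in main column number $m$},
\end{equation}
with a new copy of $\F_q$ for each column. Rows of one cell never agree in a main column. Rows of different cells agree exactly when $m$ lies in a certain residue class modulo $q$. By (\ref{linear}), they agree in at most $R\sigma+1+o(1)$ main columns of an arc of length $\sigma$.

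\subsection{The function $\Phi$ and the types}

Let $A_c\in\F_p$, for $0\leq c<T/2$, also be chosen in Lemma \ref{spread}. For $1\leq\delta<N^*/2$ put
\[
\psi(\delta)=\fr{A_c\delta/p}\quad\text{with } c=\lfloor T\delta/N^*\rfloor,\qquad \psi(N^*-\delta)=1-1/p-\psi(\delta).
\]
If $N^*$ is even, put $\psi(N^*/2)=0$. Let $e(\delta)=4$ for $\delta\leq\sigma_0N^*$, let $e(\delta)=-4$ for $\delta\geq(1-\sigma_0)N^*$, and let $e(\delta)=0$ otherwise. Define
\[
\beta(\delta)=(k-\eta)\delta/N^*+\eta/2,\qquad \Phi(\delta)=\lfloor\beta(\delta)+\psi(\delta)\rfloor+e(\delta).
\]
We have $\beta(\delta)+\beta(N^*-\delta)=k$, $e(\delta)+e(N^*-\delta)=0$ and $\psi(\delta)+\psi(N^*-\delta)<1$. Therefore $\Phi(\delta)+\Phi(N^*-\delta)\leq k$. Also $\Phi\geq0$ for large $k$. Checking the three values of $e$ gives
\begin{equation}\label{room}
(C-\eta)\sigma+e(\delta)\geq4\qquad\text{whenever }\sigma\geq0\text{ and }|\sigma-\delta/N|\leq1/h.
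\end{equation}

We shall also choose $B_c\in\F_p$ for each $c$, and $\omega_{ss'}\in\F_q$ for each pair of cells. Fix a total order of the cells. Let $s<s'$ be cells of a good line, and let $c=c(s,s')$. For a row $x\in s\cup s'$ put
\[
\xi(x)=\left\langle\frac{A_cP(x)+B_c}{p}\right\rangle,\qquad
\xi^*(x)=\left\langle\frac{(\theta_{s'}-\theta_s)^{-1}b(x)+\omega_{ss'}}{q}\right\rangle,
\]
where the numerators are computed in $\F_p$ and $\F_q$. The elements $\lfloor v\xi(x)\rfloor$ and $\lfloor v\xi^*(x)\rfloor$ of $\Z_v$ are the two \emph{$\{s,s'\}$-labels} of $x$.

Divide the interval of each cell into $u$ equal subintervals. The \emph{type} of a row $x\in s$ on a good line through $s$ records the subinterval containing $x$, and its $\{s,s'\}$-labels for all $K-1$ other cells $s'$ of the line. So each cell has $J$ possible types on this line. We keep all of them, including those that no row has.

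Rows of the same type will agree in many correcting blocks, so we need the types on different lines to be unrelated. Call two distinct rows of a cell $s$ \emph{overloaded} if, for some $m\leq\nu$ and some $m$ cyclically consecutive directions, they have the same type on more than $2mu/J+K_1\log k$ of the good lines through $s$ with these directions. The constant $K_1$ is supplied by the next lemma.

\begin{lemma}\label{spread}
For a suitable $K_1=K_1(M,\varepsilon)$, the elements $A_c,B_c,\theta_s,\omega_{ss'}$ can be chosen so that the $\theta_s$ are distinct and only $O(pq/k^8)$ pairs of rows are overloaded.
\end{lemma}

\begin{IEEEproof}
Choose all these elements independently and uniformly, with the convention $0^{-1}=0$. Fix distinct rows $x,x'\in s$, and condition on $\theta_s$. We have $P(x)\not\equiv P(x')\pmod p$ and $b(x)\neq b(x')$, and the multiplier $\pm(\theta_{s'}-\theta_s)^{-1}$ is uniform in $\F_q$. So, as in linear hashing \cite{CW}, each of the functions $\xi,\xi^*$ takes independent uniform values at $x$ and $x'$. A given label of the two rows therefore coincides with probability at most $1/v+1/q$. On a good line, the $2(K-1)$ labels depend on disjoint sets of variables. Hence the rows have the same type on that line with probability at most $(1+o(1))u/J$.

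A given value of $c(s,s')$ occurs for $O(1)$ cells $s'$, and distinct lines through $s$ share no other cell. So each of these events shares variables with $O(1)$ others. As in \cite{Janson}, we split the lines through $s$ into $O(1)$ families, in each of which the events are mutually independent. If $Z$ counts the events that occur among $m'$ lines of one family, then $\mathbb E\exp(Z)\leq\exp(2m'u/J)$, and so
\[
\Pr[Z>2m'u/J+10\log k]\leq k^{-10}.
\]
Sum over the families, and take a union bound over the $O(k^2)$ runs of directions. For suitable $K_1$, the pair is overloaded with probability $O(k^{-8})$.

There are $O(pq)$ pairs of rows within cells. The $\theta_s$ are distinct with probability $1-O(k^2/q)=1-o(1)$. Markov's inequality completes the proof.
\end{IEEEproof}

Fix such a choice. The next lemma bounds from below, in terms of types alone, the number of agreements still available after the main columns are filled.

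\begin{lemma}\label{demand}
Let $s,s'$ be distinct cells of a good line, in either order. Put $\sigma=\sigma(s,s')$ and $e_0=\min\{e(\delta):|\delta/N-\sigma|\leq1/h\}$. For all types $I$ of $s$ and $I'$ of $s'$ there is an integer $d(I,I')$, with $1\leq d(I,I')\leq C+7$, having the following properties.
\begin{enumerate}
\item[(a)] Rows $x,x'$ of types $I,I'$ agree in at most $\Phi(\delta(x,x'))-d(I,I')$ main columns of the arc from $x$ to $x'$.
\item[(b)] The number $d(I,I')$ depends only on the two subintervals and on the differences $z,z^*\in\Z_v$ of the $\{s,s'\}$-labels of $I'$ and $I$. For fixed subintervals, its average $\bar d(I,I')$ over $z,z^*$ satisfies
\[
\bar d(I,I')\geq(C-\eta)\sigma+e_0+\eta/4.
\]
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Let $a$ and $a+\sigma_1$ be the left ends of the two subintervals, where $0<\sigma_1<1$. Then $|\sigma_1-\sigma|\leq1/h$. For rows $x,x'$ of the given types, $\delta=\delta(x,x')$ satisfies $|\delta/N-\sigma_1|\leq1/(uh)$ and $|\delta/N-\sigma|\leq1/h$.

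We first bound the agreements. By (\ref{mainfill}), the rows agree in main column $m$ exactly when $m/q\equiv\pm(\xi^*(x')-\xi^*(x))\pmod1$, with a sign depending only on the order of $s$ and $s'$. Thus $m/q$ is within $1/v$ of $\Z\pm z^*/v$. Use (\ref{linear}), adding $Rq$ to $m$ where the arc passes $0$. Since $R<h$ and $v\geq2u$, the number of agreements in the arc is at most
\[
d_1=\bigl|(\Z\pm z^*/v)\cap[Ra-1/u,\ Ra+R\sigma_1+2/u]\bigr|.
\]
Here $R\sigma_1-1\leq d_1\leq R\sigma_1+3/u+1$, and the average of $d_1$ over $z^*$ is at most $R\sigma_1+3/u+1/v$.

Next we bound $\Phi(\delta)$. By (\ref{sizes}), $|\delta/N^*-\sigma|\leq2/h$. Since the line is good and $T$ is even, all these $\delta$ lie on one side of $N^*/2$, and $\psi(\delta)$ is defined using the index $c=c(s,s')$. On either side of $N^*/2$, the function $p\psi(\delta)$ is congruent modulo $p$ to $A_c\delta$ plus a constant. Also $\delta\equiv P(x')-P(x)\pmod p$. Hence
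\[
\psi(\delta)\equiv\xi(x')-\xi(x)+\phi\pmod1,
\]
where $\phi$ depends only on $(s,s')$. So $\psi(\delta)$ lies within $1/v$ of $z/v+\phi$ on the circle. Moreover,
\[
\beta(\delta)\geq\beta_0:=(k-\eta)\sigma_1+\eta/2-2/u.
\]
Let $\chi=1$ if all points within $1/v$ of $z/v+\phi$ lie in $[1-\fr{\beta_0},1)$ modulo $1$, and let $\chi=0$ otherwise. Then
\[
\Phi(\delta)\geq d_2:=\lfloor\beta_0\rfloor+\chi+e_0.
\]
At least $v\fr{\beta_0}-3$ values of $z$ have $\chi=1$. So the average of $d_2$ over $z$ is at least $\beta_0+e_0-3/v$.

Put $d(I,I')=d_2-d_1$. This gives (a), and
\[
\bar d(I,I')\geq(C-\eta)\sigma_1+e_0+\eta/2-5/u-4/v.
\]
Since $5/u+4/v\leq7\eta/30$ and $\sigma_1-\sigma=o(1)$, (b) follows. The same estimates give $(C-\eta)\sigma+e_0-2\leq d(I,I')\leq C+7$. The left side is at least $2$ by (\ref{room}).
\end{IEEEproof}

\subsection{Matching the types}

\begin{lemma}\label{teams}
Let $v$ be large enough in terms of $M$ and $\varepsilon$, and consider a good line. For each of its $W$ blocks, the $KJ$ types of its cells can be partitioned into \emph{teams} so that
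\begin{enumerate}
\item[(a)] the types in a team belong to distinct cells;
\item[(b)] types $I$ of $s$ and $I'$ of $s'$ share a team in at most $d(I,I')$ blocks located in the arc $[a_s,a_{s'})$;
\item[(c)] the total number of teams, over all $W$ blocks, is at most $2JW(1+\eta/C)$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
We first define a random set $Q$ of $K/2$ cells of the line, in which nearby cells repel each other. Order the cells cyclically by their group numbers. Cut this cycle into runs of $2t$ cells, starting at $0$ or at $t$ with equal probability. From each run, independently, choose $t$ cells uniformly. Each cell lies in $Q$ with probability $1/2$. For $s\neq s'$ put $\rho(s,s')=4\Pr[s,s'\in Q]$. Two cells in one run are both chosen with probability $\frac14(1-\frac1{2t-1})$, and two cells in different runs with probability $\frac14$. Hence $\rho\leq1$.

Suppose that $e_0=-4$ for the ordered pair $(s,s')$. Then $\sigma(s,s')\geq1-\sigma_0-1/h$. So the group numbers of $s$ and $s'$ are at cyclic distance at most $M(G\sigma_0+3)=t/2+3M\leq t$. The two cells therefore share a run for at least one of the two starting points, and
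\begin{equation}\label{repel}
\rho(s,s')\leq1-\frac1{4t}\qquad\text{if } e_0=-4.
\end{equation}

Now define a hypergraph with two kinds of vertices. There is a vertex $(I,w)$ for every type $I$ and every block $w$ of the line. For every ordered pair of types $(I,I')$ of distinct cells, there are $d(I,I')$ vertices called \emph{tokens}. An edge is specified by
\begin{itemize}
\item a block $w$, a set $Q_0$ of $K/2$ cells, and a type $I_s$ for each $s\in Q_0$;
\item for each pair of cells in $Q_0$, written as $(s,s')$ so that $w$ is located in $[a_s,a_{s'})$, one token of $(I_s,I_{s'})$.
\end{itemize}
The edge consists of these tokens and the vertices $(I_s,w)$. Give it the weight
\begin{equation}\label{weight}
2J^{1-K/2}\,\Pr[Q=Q_0]\prod_{(s,s')}\frac1{\bar d(I_s,I_{s'})},
\end{equation}
where the product is over the pairs just described.

Summing over the token of a pair replaces its factor by $d/\bar d$. Fix all the subintervals, and fix the types of one or two cells of $Q_0$. Choose the labels of the other cells uniformly. Each pair of cells has its own labels. So the label differences are independent and uniform over all pairs with at least one cell not fixed. By Lemma \ref{demand}(b), the product of the corresponding factors $d/\bar d$ has mean $1$.

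It follows that the total weight at a vertex $(I,w)$, with $I$ a type of $s$, is $2\Pr[s\in Q]=1$. At most $W\sigma+1$ blocks of the line are located in $[a_s,a_{s'})$, where $\sigma=\sigma(s,s')$. So the total weight at a token of $(I,I')$ is at most
\[
(W\sigma+1)\frac{\rho(s,s')}{2J\,\bar d(I,I')}\leq\frac{(C-\eta)\sigma\rho(s,s')+\eta/4}{\bar d(I,I')}.
\]
If $e_0\geq0$, this is at most $1$ by Lemma \ref{demand}(b). If $e_0=-4$, then $\sigma\geq1/2$ and $(C-\eta)\sigma/(4t)\geq4$, so the same conclusion follows from (\ref{repel}). Thus (\ref{weight}) is a fractional matching. Its total weight is $KJW/(K/2)=2JW$.

Two distinct vertices of an edge determine either its block and at least two of its types, or at least three of its types. Since $W\leq2CJ$ and $d\leq C+7$, they lie in at most $K_2J^{K/2-2}$ edges, with $K_2$ independent of $v$. Every edge has weight at most $2J^{1-K/2}$. So all codegrees are at most $2K_2/J$.

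The size of the edges is also independent of $v$. Hence, for large $v$, Lemma \ref{kahn} with $\zeta=2\eta/(CK)$ gives a matching with at least $(1-\zeta)2JW$ edges. The matching has at most $2JW$ edges and misses at most $\zeta KJW$ vertices $(I,w)$. Make each of its edges a team in the corresponding block, and make each missed vertex a team by itself. Then (a) and (c) hold, and (b) holds because no token is used twice.
\end{IEEEproof}

\subsection{The array}

{\bf Construction A}: Fill the array in the following steps. Every filling uses new letters.
\begin{enumerate}
\item Fill the main columns by (\ref{mainfill}).
\item For each good line, each of its blocks and each team of that block, give the rows whose types lie in the team an affine filling of order $q_1$ on the block.
\item Give each cell $s$ an affine filling of order $q_3$ on the union of the blocks of the bad lines through $s$.
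\item Give each cell an affine filling of order $q_2$ on the filler columns.
\item For each cell $s$, let $Z_s$ be the set of non-main columns of those stretches whose intervals meet the interval of $s$. Replace the entries of $s$ in $Z_s$ by an affine filling of prime order $q_4$, where $\max\{|Z_s|,\sqrt q\}\leq q_4=O(q/k)$.
\item Whenever two twins or two overloaded rows agree in a column, replace one of the two entries by a letter used nowhere else.
\end{enumerate}
A team contains at most $Kq\leq q_1^2$ rows, so Step 2 is possible. Each cell lies on one line of each direction, so Steps 2 and 3 fill all correcting columns. The interval of a cell meets $O(D/h)+2=O(1)$ stretches, so $|Z_s|=O(q/k)$ and Step 5 is possible.

\begin{theorem}\label{large}
For large $k\leq n^{0.16}$, Construction A uses at most $n/\kappa$ letters and satisfies conditions (i)--(iii) of Theorem \ref{array} with $B=O(\log k)$.
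\end{theorem}

\begin{IEEEproof}
Condition (i) holds by construction. Step 6 only removes agreements, and after it twins and overloaded pairs have none. For (ii) and (iii), consider any other pair of rows $x\in s$, $x'\in s'$, and put $\delta=\delta(x,x')$.

Case 1: $s\neq s'$, and no good line contains both cells. The rows agree only in main columns, which gives (iii). Put $\sigma=\delta/N$. The arc from $x$ to $x'$ contains at most $R\sigma+1+o(1)$ agreements, whereas
\[
\Phi(\delta)\geq(k-\eta)\sigma-1+e(\delta)-o(1).
\]
Now (\ref{room}) gives (ii).

Case 2: $s\neq s'$, and a good line contains both cells. Outside the main columns, the rows agree only in blocks of this line in which their types $I,I'$ share a team, and at most once in each. Since $W=O(1)$, (iii) holds. By Step 5, they do not agree in a block whose stretch meets the interval of $s$ or of $s'$. Any other block lies wholly inside or wholly outside the arc from $x$ to $x'$, and it lies inside exactly when it is located in $[a_s,a_{s'})$. By Lemma \ref{teams}(b), this arc contains at most $d(I,I')$ agreements outside the main columns. Lemma \ref{demand}(a) gives (ii).

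Case 3: $s=s'$. There are no agreements in main columns. Consider an arc of length $\sigma$. It meets at most $D\sigma+2$ stretches, and the steps contribute to it as follows.
\begin{itemize}
\item The stretches meeting the arc can be split into at most $W$ runs, each with at most $\nu$ consecutive directions. As the pair is not overloaded, Step 2 gives at most
\[
2(D\sigma+2)u/J+O(\log k)\leq\eta h\sigma+O(\log k)
\]
agreements.
\item By Lemma \ref{affine}, Step 3 gives at most $(D\sigma+2)q_1/q_3+2\leq\eta k\sigma+O(1)$ agreements.
\item By Lemma \ref{affine} and (\ref{filler}), Step 4 gives at most $Y\sigma/q_2+O(1)\leq(1-\varepsilon+5\eta+o(1))k\sigma+O(1)$ agreements.
\item Step 5 gives at most one agreement.
\end{itemize}
Since $\varepsilon\geq10\eta$, the total is at most $(1-\eta)k\sigma+O(\log k)$. This proves (iii).

For (ii), suppose first that $a(x)<a(x')$. The arc from $x$ to $x'$ lies in the interval of $s$, so it contains at most one agreement by Step 5. Here $\Phi(\delta)\geq4$. If instead $a(x)>a(x')$, then $\delta>(1-1/h)N$ and $\Phi(\delta)\geq k-7$. This exceeds $(1-\eta)k+O(\log k)$ for large $k$.

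It remains to count the letters. Step 1 uses at most $Rq\cdot q$, and Step 4 uses at most $Y\cdot Mhq_2=Yq+o(q^2)$. By Lemma \ref{teams}(c), Step 2 uses at most
\[
\nu^2\cdot2JW(1+\eta/C)\,q_1^2=(Dq_1)(2J\nu q_1)(1+\eta/C)\leq Dq_1\cdot q+\eta q^2+o(q^2).
\]
By Lemma \ref{lines}, Step 3 uses at most
\[
\gamma\nu^2\cdot KWq_1q_3=\gamma\,Mh\,(Dq_1)\,q_3\leq\eta q^2.
\]
Step 5 uses $O(k(q/k)^2)=o(q^2)$ letters. After Step 5, any two rows agree $O(k)$ times: there are $Rq/q=O(k)$ agreements in Step 1, at most $D$ in Step 2, and $O(k)$ in Steps 3--5. There are $O(p)$ pairs of twins and $O(pq/k^8)$ overloaded pairs. Since $p=O(kq)$, Step 6 uses $O(k^2q+q^2/k^6)=o(q^2)$ letters.

As $Rq+Dq_1+Y=p$, the total number of letters is at most
\[
pq+2\eta q^2+o(q^2)=(\kappa+5\eta+o(1))q^2.
\]
On the other hand, (\ref{sizes}) gives $n/\kappa=(\kappa+6\eta+o(1))q^2$. This completes the proof.
\end{IEEEproof}

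\section{Existence of optimal FHSs and FHS sets}

To state the result without a lower bound on $k$, we add a lemma for bounded $k$. It is a routine use of hypergraph matchings, of the kind made in \cite{Chee}.

\begin{lemma}\label{small}
Fix $M,k\geq1$. As $n\to\infty$, there is a set $S$ of $M$ FHSs of length $n$ over $n/(k+1/M)+o(n)$ frequencies with $H(S;n)\leq k$.
\end{lemma}

\begin{IEEEproof}
Let $\Z_n$ act by translation on the pairs of points of $V=\{1,\ldots,M\}\times\Z_n$, and put $r=Mk+1$. Call an $r$-subset of $V$ admissible if its pairs lie in distinct orbits of size $n$. All but a fraction $O(1/n)$ of the $r$-subsets are admissible.

Form a hypergraph whose vertices are the points of $V$ together with $k$ tokens for each orbit of size $n$. An edge consists of an admissible set and one token from the orbit of each of its pairs. Give each admissible set the weight $(1-\frac1{Mn})/\binom{Mn-1}{r-1}$, divided equally among its edges. The weight at a point is at most $1$. The weight at a token is at most
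\[
\frac nk\cdot\frac{r-1}{Mn-1}\left(1-\frac1{Mn}\right)=1.
\]
Two vertices lie in $O(n^{r-2})$ edges, so the codegrees are $O(1/n)$. The total weight is $(1-o(1))Mn/r$.

By Lemma \ref{kahn}, there are disjoint admissible sets that cover all but $o(n)$ points and use each orbit at most $k$ times. Give each of these sets, and each uncovered point, its own frequency. Every nontrivial correlation then counts the pairs with equal frequencies in one orbit, so it is at most $k$.
\end{IEEEproof}

\begin{theorem}\label{exist}
For $M\geq1$ and $0<\varepsilon<1/M$ there are constants $n_0$ and $B_0$ with the following property. Let $n,k,l$ be positive integers with
\[
n\geq n_0,\qquad k\leq n^{0.16},\qquad \frac nl\leq k+\frac1M-\varepsilon.
\]
Then there is a set $S$ of $M$ FHSs of length $n$ over $l$ frequencies such that $H(S;n)\leq k$ and
\[
H(S;L)\leq kL/n+B_0\log(2k)\qquad\text{for }1\leq L\leq n.
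\]
\end{theorem}

\begin{IEEEproof}
For $k$ larger than some $k_0=k_0(M,\varepsilon)$, apply Theorems \ref{large} and \ref{array}. For $k\leq k_0$, apply Lemma \ref{small} and use $H(S;L)\leq k_0$.
\end{IEEEproof}

We can now prove the main result.

\begin{theorem}\label{main}
For $M\geq1$ and $\varepsilon>0$ there are constants $l_0$ and $B_0$ such that the following holds whenever $l\geq l_0$ and $l<n\leq l^{1.19}$. Put $k=\lfloor n/l-1/M\rfloor+1$.

(1) If $\fr{n/l-1/M}\leq1-\varepsilon$, then $\lambda(n,M;l)=k$. Thus the Peng-Fan bound is attained, and for $M=1$ so is the Lempel-Greenberger bound. Moreover, there is an optimal set $S$ with
\[
\lceil kL/n\rceil\leq H(S;L)\leq kL/n+B_0\log(2k)\qquad\text{for }1\leq L\leq n.
\]

(2) In all cases, $k\leq\lambda(n,M;l)\leq k+1$.

(3) For fixed $M$, the proportion of lengths $n$ with $l<n\leq l^{1.19}$ for which an optimal set of $M$ FHSs over $l$ frequencies exists tends to $1$ as $l\to\infty$.
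\end{theorem}

\begin{IEEEproof}
We may assume that $\varepsilon<1/M$. Since $1-1/1.19<0.16$, we have $1\leq k<k+1\leq n/l+2\leq n^{0.16}$ for large $l$. The hypothesis of (1) says that $n/l\leq k+1/M-\varepsilon$, so (1) follows from Theorem \ref{exist} and Lemma \ref{lower}. The inequality $n/l\leq(k+1)+1/M-\varepsilon$ always holds, so the same two results give (2). Among any $l$ consecutive lengths, at most $\varepsilon l+1$ violate the hypothesis of (1). As $\varepsilon$ is arbitrary, (3) follows.
\end{IEEEproof}

By the correspondences in \cite{FMM,GMY}, Theorem \ref{main}(1) also gives partition-type cyclic difference packings, and balanced nested families of them, of size $l$ over $\Z_n$ with the least possible index.

\section{Concluding Remarks}

We have determined the least possible maximum Hamming correlation of a fixed number of FHSs for almost all lengths $n\leq l^{1.19}$, and to within one for every length $l<n\leq l^{1.19}$, when $l$ is large. For almost all of these parameters, the Lempel-Greenberger and Peng-Fan bounds therefore cannot be improved. The result is asymptotic, and the threshold $l_0$ given by the proof is far too large for practical use.

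Three questions remain open. First, when $n/l-1/M$ is just below an integer, we have not decided which of the two values in Theorem \ref{main}(2) is correct. For $M=1$ and $n\equiv-1\pmod l$, optimality requires a partition-type cyclic difference family \cite{FMM}, and our construction needs some slack. Second, our sequences are not shown to be strictly optimal in the sense of \cite{EJHS,BJ}. The logarithmic term in the partial correlation arises only in Lemma \ref{spread}, and it may be possible to replace it by a constant. Third, the exponent $1.19$ reflects the condition $k^2=o(q)$ and the known bounds on gaps between primes. It would be interesting to reach $n\leq l^2$, and to let the number of sequences grow as a power of $l$.

\end{document}
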